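\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{The Last Three Degree-Six Symplectic Hypergeometric\\ Monodromy Groups, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Riestenberg--Taha--Trettel--Wienhard completed the classification of degree-six symplectic hypergeometric monodromy groups by showing that C-47 and C-55 are arithmetic and that C-32 is thin, with projective image $\ZZ\ast\ZZ/6$.
Their proofs are verified by computer.
We prove the same statements by arguments which can be checked with pencil and paper.
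For C-47 we reduce to a few products of small $3\times3$ matrices, and for C-55 to seven steps of one linear recursion.
For C-32 we give a ping pong cone whose invariance follows directly from its defining inequalities.
\end{abstract}

\section{Introduction}

Two integer matrices can be written down in a few lines, and yet it may be very hard to say how large a group they generate.
Suppose the group is known to be Zariski dense in a symplectic group.
Does it have finite index in the group of integer points?
If so it is called arithmetic, and if not it is called thin.
Monodromy groups of hypergeometric differential equations are a standard testing ground for this question, see \cite[Section~3.5]{Sar14}.

In degree four, Singh--Venkataramana \cite{SV14} obtained many arithmetic examples, and Brav--Thomas \cite{BT14} obtained thin ones by playing ping pong with convex cones.
In degree six, Bajpai--Dona--Singh--Singh \cite{BDSS21} listed $458$ cases.
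After the work of Bajpai--Dona--Nitsche \cite{BDN25,BDN26} only three were undecided, labelled C-32, C-47, and C-55.

Riestenberg--Taha--Trettel--Wienhard \cite{RTTW26} decided all three.
For C-47 and C-55 they apply an arithmeticity criterion from \cite{BDN26} to words of lengths $93$ and $49$, found with AlphaEvolve and multiplied out by computer.
For C-32 they use a cone cut out by $33$ linear inequalities.
The eleven inclusions needed for ping pong are verified by a program which enumerates the extremal rays of the cone.

In this note we reprove these results without machine computation.
For arithmeticity we use the same general criterion, but we apply it to transvections which are powers of a single generator, $A$ or $B$.
In the case C-47 we also use that $(B^6-I)^2=0$.
It makes the relevant pairing affine in each exponent of a word, so we can solve for the exponents.
Our words involve large powers but have a simple shape, and the symplectic form never has to be computed.
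Their building blocks, $B^6A^{\pm2}$ for C-47 and $(A^4B)^7$ for C-55, were suggested by the repetitions visible in the words of \cite{RTTW26}.

For thinness we keep the scheme of \cite{BT14,BDN25,RTTW26}, with a convex cone and an involution inverting both generators.
The new ingredients are the basis and the cone.
Cones which can be verified by hand were found earlier for other families by Filip--Fougeron \cite{FF24} and Singh--Singh \cite{SS24}.

\paragraph{Use of AI.}
This note was prepared by an AI system.
No code was run to find or to check the certificates below.

\section{Hypergeometric monodromy groups}

Let $f,g\in\ZZ[x]$ be coprime monic polynomials of degree six with $f(0)=g(0)=1$, and write their roots as $\exp(2\pi i\alpha_j)$ and $\exp(2\pi i\beta_j)$.
By a theorem of Levelt \cite[Theorem~3.5]{BH89}, the monodromy group of the hypergeometric equation with parameters $\alpha,\beta$ is $\Gamma=\langle A,B\rangle$, where $A$ and $B$ are the companion matrices of $f$ and $g$.
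The three pairs in this note belong to the list of primitive symplectic pairs in \cite{BDSS21}.
For each of them, by Beukers--Heckman \cite[Theorem~6.5]{BH89}, the group $\Gamma$ preserves a nondegenerate integral symplectic form $\Omega$ and is Zariski dense in $\Sp_\Omega$.

We identify a vector $(p_0,\dots,p_5)$ with the polynomial $p=p_0+p_1x+\dots+p_5x^5$, and put $\lambda(p)=p_5$.
Then $A$ and $B$ are multiplication by $x$ modulo $f$ and modulo $g$:
\begin{equation}\label{eq:AB}
  Ap=xp-\lambda(p)f,\qquad Bp=xp-\lambda(p)g.
\end{equation}

An element $X\in\Gamma$ is a \emph{transvection} with \emph{direction} $y\neq0$ if the image of $X-I$ is the line spanned by $y$.
The vectors fixed by $X$ are then exactly those $\Omega$-orthogonal to $y$, and $\gamma X\gamma^{-1}$ has direction $\gamma y$.
The standard example is $T=A^{-1}B$, for which \eqref{eq:AB} gives
\begin{equation}\label{eq:T}
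  Tp=p-\lambda(p)v,\qquad v=(g-f)/x.
\end{equation}
There may be others.
If $f=(x-\varepsilon)y$ and $x^m-1=qy$ for polynomials $y,q$, then
\begin{equation}\label{eq:power}
  Ay=\varepsilon y,\qquad A^mp=p+q(\varepsilon)\,p(\varepsilon)\,y,
\end{equation}
because $xy\equiv\varepsilon y$ modulo $f$.
The same holds with $B,g$ in place of $A,f$.

\section{The groups C-47 and C-55 are arithmetic}

We rely on a general criterion \cite[Lemma~1]{BDN26}, which is derived from results of Singh--Venkataramana \cite{SV14} and Venkataramana \cite{Ven87}.

\begin{lemma}[Bajpai--Dona--Nitsche]\label{lem:bdn}
Suppose that $\Gamma<\Sp_\Omega(\ZZ)$ is Zariski dense, where $\Omega$ is a nondegenerate integral symplectic form in at least four variables.
If $\Gamma$ contains two transvections with linearly independent, $\Omega$-orthogonal directions, then its index in $\Sp_\Omega(\ZZ)$ is finite.
\end{lemma}

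So it is enough to find two transvections with independent directions, one of which fixes the direction of the other.

The group C-47 of \cite[Table~3]{BDN25} has parameters
$\alpha=(0,0,\frac15,\frac25,\frac35,\frac45)$ and
$\beta=(\frac12,\frac12,\frac13,\frac13,\frac23,\frac23)$, that is,
\[
  f=(x-1)(x^5-1),\qquad g=h^2,\quad\text{where } h=x^3+2x^2+2x+1.
\]
The group C-55 has parameters
$\alpha=(0,0,\frac18,\frac38,\frac58,\frac78)$ and
$\beta=(\frac12,\frac12,\frac1{12},\frac5{12},\frac7{12},\frac{11}{12})$, that is,
\[
  f=(x-1)^2(x^4+1),\qquad g=(x+1)^2(x^4-x^2+1).
\]

\begin{theorem}\label{thm:arithmetic}
Each of the groups C-47 and C-55 has finite index in the corresponding group $\Sp_\Omega(\ZZ)$, and is therefore arithmetic.
\end{theorem}

\begin{proof}[Proof for C-47]
Put $u=x^5-1$ and $\sigma(p)=p(1)/36$.
Then $Au=u$, $\sigma(u)=0$, and $\sigma\circ A=\sigma$.
By \eqref{eq:power}, $A^5$ is a transvection with direction $u$ which fixes $\ker\sigma$.
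Hence it suffices to find a vector of the orbit $\Gamma u$ which lies in $\ker\sigma$ and is not a multiple of $u$.

Since $x^6-1=h\cdot(h-4x^2-2)$, the operator $D=(B^6-I)/6$ is multiplication by $-h\cdot(2x^2+1)/3$ modulo $h^2$.
Thus $D^2=0$ and
\begin{equation}\label{eq:D}
  B^k=I+kD\qquad\text{for all }k\in6\ZZ.
\end{equation}
The map $D$ vanishes on, and takes values in, the space $L$ with basis $h,xh,x^2h$.
We write coordinates on $L$ in square brackets, so that $\sigma([q_0,q_1,q_2])=(q_0+q_1+q_2)/6$.
As a map to $L$,
\[
  D=\frac13\begin{pmatrix}-1&2&-4&5&-4&2\\0&3&-6&6&-3&0\\-2&4&-5&4&-2&1\end{pmatrix}.
\]
In particular, the vector $n=Du$ is $[1,0,1]$, and $\sigma(n)=1/3$.

Let $C_j$ be the restriction of $DA^j$ to $L$.
Its columns are $DA^jh$, $DA^{j+1}h$, $DA^{j+2}h$.
From $A^3h=(-1,1,0,1,2,3)$, $A^4h=(-3,2,1,0,1,5)$, and $A^{j+5}h=A^jh+6u$ we obtain $C_0=0$ and
\[
  C_{-2}=\begin{pmatrix}-4&-3&0\\1&-1&0\\-3&-2&0\end{pmatrix},\qquad
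  C_2=\begin{pmatrix}0&2&3\\0&1&-1\\0&3&4\end{pmatrix},\qquad
  C_4=\begin{pmatrix}3&6&6\\-1&0&0\\4&6&6\end{pmatrix}.
\]

For $a,b,c,d\in6\ZZ$ consider
\[
  \gamma=A^{-2}B^dA^2B^cA^2B^bA^{-2}B^aA^2,
\]
and expand $D\gamma n$ by \eqref{eq:D}.
Nine of the sixteen terms contain a factor $C_0$.
The remaining seven are as follows.
\[
\begin{array}{c|r@{\;=\;}l|r}
\text{monomial}&\multicolumn{2}{c|}{\text{coefficient}}&\sigma\\ \hline
1&C_2n&[3,-1,4]&1\\
d&C_{-2}C_4n&[-33,10,-25]&-8\\
ab&C_2C_{-2}C_2n&[-13,11,-16]&-3\\
ad,\ cd&C_{-2}C_2C_2n&[-25,15,-20]&-5\\
abd&C_{-2}C_4C_{-2}C_2n&[153,-54,117]&36\\
abcd&C_{-2}C_2C_2C_{-2}C_2n&[23,-53,24]&-1
\end{array}
\]
Therefore
\[
  \sigma(D\gamma n)=1-(8d+3ab)-5(a+c)d+(36-c)abd.
\]
We take $c=36$, $a=-36$, $b=12$, and $d=162$.
All three parentheses vanish, so $\sigma(D\gamma n)=1$.

Now let $p=\gamma B^lu$ with $l\in6\ZZ$, and expand $p$ and $Dp$ in the same way, using $Au=u$.
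Every term of $p$ other than $u$ has the form $mA^jCn$, where $m\in6\ZZ$ and $C$ is a possibly empty product of the matrices $C_0,C_{\pm2},C_4$.
Every term of $Dp$ other than $n$ has the form $mCn$, with $m\in6\ZZ$ and $C$ a nonempty such product.
All column sums of these matrices are divisible by $6$, so $\sigma(Cn)\in\ZZ$ when the product is nonempty.
It follows that
\[
  \sigma(p)\in2\ZZ,\qquad \sigma(Dp)\in\tfrac13+6\ZZ.
\]
Since $\sigma(Dp)=\sigma(D\gamma u)+l\,\sigma(D\gamma n)=\sigma(D\gamma u)+l$, we can choose $l\in6\ZZ$ with $\sigma(Dp)=1/3$.
Then $k=-3\sigma(p)$ lies in $6\ZZ$, and
\[
  \sigma(B^kp)=\sigma(p)+k\,\sigma(Dp)=0.
\]

Suppose that $B^kp$ were a multiple of $u$.
Then $Dp=DB^kp$ would be a multiple of $n$, and hence equal to $n$, because $\sigma(Dp)=\sigma(n)$.
But a product of two exponents is divisible by $4$, so the expansion gives
\[
  Dp\equiv n+(l+b)\,C_2n+d\,C_{-2}n\pmod 4.
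\]
The last coordinate on the right is $1+4(l+b)-3\cdot162\equiv3$, whereas that of $n$ is $1$.
So $B^kp\in\Gamma u$ is not a multiple of $u$, and Lemma~\ref{lem:bdn} applies.
\end{proof}

\begin{proof}[Proof for C-55]
Here $v=(4,-1,-2,-1,4,0)$. Put
\[
  u=\frac{f}{x-1}=(-1,1,0,0,-1,1),\qquad y=\frac{g}{x+1}=(1,1,-1,-1,1,1).
\]
By \eqref{eq:power} we have $A^8p=p+4p(1)u$ and $B^{12}p=p-12p(-1)y$.
So $B^{12}$ is a transvection with direction $y$, and $A^ky=y+ku$ for $k\in8\ZZ$.
Consider
\[
  \gamma=AT^3M^7A^k,\qquad\text{where}\quad
  M=A^4B=\begin{pmatrix}
  0&-1&-2&-3&-4&4\\
  0&2&3&4&5&-4\\
  0&-1&0&0&0&0\\
  0&0&-1&0&0&-2\\
  0&-1&-2&-4&-4&3\\
  1&2&3&4&4&-4
  \end{pmatrix}.
\]
By \eqref{eq:AB} and \eqref{eq:T}, $\lambda(AT^3p)=p_4-10p_5$.
The row vectors $\rho_j=\lambda AT^3M^j$ satisfy $\rho_{j+1}=\rho_jM$, which gives
\[
\begin{array}{c|rrrrrr}
\rho_0&0&0&0&0&1&-10\\
\rho_1&-10&-21&-32&-44&-44&43\\
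\rho_2&43&130&218&294&283&-172\\
\rho_3&-172&-628&-1072&-1429&-1342&601\\
\rho_4&601&2532&4376&5776&5320&-1748\\
\rho_5&-1748&-8729&-15266&-19947&-18016&3676\\
\rho_6&3676&24924&44316&57096&50115&-934\\
\rho_7&-934&-50127&-92708&-115528&-94280&-45103
\end{array}
\]
Thus $\rho_7(u)=-16$ and $\rho_7(y)=17792=16\cdot1112$.
Taking $k=1112\in8\ZZ$, we get $\lambda(\gamma y)=0$.
This says that $T$ fixes $\gamma y$, the direction of $\gamma B^{12}\gamma^{-1}$.

Since $f(1)=0$ and $g(1)=4$, the residue of $p(1)$ modulo $4$ is $\Gamma$-invariant on integer vectors.
It is $2$ for $y$ and $0$ for $v$.
As $v$ is a primitive vector, $\gamma y$ is not a multiple of $v$, and Lemma~\ref{lem:bdn} applies.
\end{proof}

\section{The group C-32 is thin}

The group C-32 of \cite[Table~3]{BDN25} has parameters
$\alpha=(0,0,0,0,\frac16,\frac56)$ and
$\beta=(\frac14,\frac34,\frac1{12},\frac5{12},\frac7{12},\frac{11}{12})$, that is,
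\[
  f=(x-1)^4(x^2-x+1),\qquad g=x^6+1.
\]

\begin{theorem}\label{thm:thin}
The image of C-32 in $\PSp(6,\RR)$ is the free product $\ZZ\ast\ZZ/6$ of the images of $\langle T\rangle$ and $\langle B\rangle$.
Consequently C-32 is thin.
\end{theorem}

\begin{proof}
Let $S=-B$, so that $S^6=-I$.
As in \cite{RTTW26} we use an orbit of $S$ as a basis, but we start from a different vector. Put
\[
  e_0=\frac{f}{(x-1)^2}=1-3x+4x^2-3x^3+x^4,\qquad e_j=S^je_0\quad(j\in\ZZ).
\]
Then $e_{j+6}=-e_j$, and any six consecutive $e_j$ form a basis because $e_0$ is coprime to $g$.
Modulo $g$ we have $v=-f/x=(-x^{-1}+2-x)e_0$.
With $\mu=-\lambda$, formula \eqref{eq:T} becomes
\[
  Tz=z+\mu(z)v,\qquad v=e_{-1}+2e_0+e_1,\qquad
  \mu\Bigl(\sum_{j=0}^5z_je_j\Bigr)=z_1+3z_2+4z_3+3z_4+z_5.
\]
The involution $E\colon e_j\mapsto e_{-j}$ fixes $v$ and changes the sign of $\mu$.
Hence $ESE=S^{-1}$ and $ETE=T^{-1}$.

From now on we write $w=(a,b,c;r,s,t)$ for $ae_{-1}+be_0+ce_1+re_2+se_3+te_4$, so that $Ew=(c,b,a;-t,-s,-r)$.
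For a real number $\xi$ put $\xi^\pm=\max(\pm\xi,0)$.
Let $K$ be the set of all $w\in\RR^6$ such that both $w$ and $Ew$ satisfy
\begin{gather}
  a\ge0,\qquad 3a\ge r+3s+4t,\qquad 5a\ge3r+8s+9t,\tag{K1}\\
  \varphi:=a-r-2s-2t\ \ge\ r^-+s^++t^-,\tag{K2}\\
  \theta:=b-c-2t\ \ge\ 0,\tag{K3}\\
  b\ \ge\ 3(\abs r+\abs s+\abs t).\tag{K4}
\end{gather}
This is an $E$-invariant convex cone containing $v=(1,2,1;0,0,0)$.
Note that (K1) and (K2) both follow from the single inequality
\begin{equation}\label{eq:strong}
  a\ge r^++3s^++2t^+.
\end{equation}

\begin{lemma}\label{lem:cone}
If $w\in K$ is nonzero and $1\le k\le5$, then $\mu(S^kw)>0$ and $TS^kw\in K$.
\end{lemma}

\begin{proof}
Conditions (K1) and (K2) for $Ew$ give
\[
  c\ge0,\qquad 3c+4r+3s+t\ge0,\qquad \psi:=c+2r+2s+t\ge0.
\]
Also $b>0$.
Indeed, if $b=0$ then $r=s=t=0$ by (K4), and $a=c=0$ by (K3) for $w$ and $Ew$.

Let $z=S^kw=\sum_{j=0}^5z_je_j$.
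Then $z_0,\dots,z_5$ are the six consecutive terms of the sequence
\[
  -c,\ -r,\ -s,\ -t,\ a,\ b,\ c,\ r,\ s,\ t
\]
in which $b$ occupies position $k$.
For $k=1$ we have $\mu(z)=b+(3c+4r+3s+t)$, and for $k=5$ we have $\mu(z)=b+(3a-r-3s-4t)$.
For $k=2,3,4$ we have $\mu(z)\ge3b-4(\abs r+\abs s+\abs t)$.
In every case $\mu(z)\ge b>0$.

Next, write
\[
  Tz=(a',b',c';r',s',t')=\bigl(\mu(z)-z_5,\ 2\mu(z)+z_0,\ \mu(z)+z_1;\ z_2,\ z_3,\ z_4\bigr).
\]
This vector lies in $K$ if the five quantities below are nonnegative.
Indeed, $F_1,F_2$ express \eqref{eq:strong} for $Tz$ and $ETz$, while $F_3,F_4$ express (K3) for these vectors, and $F_5$ expresses (K4) for both.
Each $F_i$ is a sum of functions of the single coordinates $z_j$.
In column $j$ of the table, an entry $(m,m')$ stands for $mz_j^+-m'z_j^-$, and an entry $m$ abbreviates $(m,m)$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|cccccc}
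&z_0&z_1&z_2&z_3&z_4&z_5\\ \hline
F_1=a'-(r')^+-3(s')^+-2(t')^+&0&1&(2,3)&(1,4)&(1,3)&0\\
F_2=c'-2(r')^--3(s')^--(t')^-&0&2&(3,5)&(4,7)&(3,4)&1\\
F_3=b'-c'-2t'&1&0&3&4&1&1\\
F_4=b'-a'+2r'&1&1&5&4&3&2\\
F_5=b'-3(\abs{r'}+\abs{s'}+\abs{t'})&1&2&(3,9)&(5,11)&(3,9)&2
\end{array}
\]

\emph{The cases $k=2,3,4$.}
Here $z_k=b$ and $z_{k\pm1}\ge0$, and the absolute values of the other three coordinates add up to at most $b/3$.
In each row of the table, the numbers $m'$ in the columns $j$ with $\abs{j-k}\ge2$ are at most three times the number $m$ in column $k$.
So every $F_i$ is nonnegative.

In the two remaining cases, square brackets are nonnegative by (K4) and round brackets by (K2).

\emph{The case $k=1$.}
Substituting $a,b,c,r,s,t$ for $z_0,\dots,z_5$ gives
\begin{align*}
F_1&=2\psi+[\,b-3r^+-s-2s^+-2t\,],&
F_2&=c+2\psi+[\,2b-3r^--s^+-t\,],\\
F_3&=c+2\psi+(\varphi+r-s+t),&
F_4&=a+3c+2\psi+[\,b-s\,],\\
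F_5&=a+3\psi+[\,2b+2r-3\abs r-3\abs s-t\,].
\end{align*}
All five are nonnegative.

\emph{The case $k=5$.}
Substituting $-c,-r,-s,-t,a,b$ gives
\begin{align*}
F_2&=a+2\varphi+[\,b-\abs s-3t^+\,],&
F_3&=\theta+(\varphi+r-s),\\
F_4&=\theta+\varphi+2a+[\,b-3s\,],&
F_5&=\theta+3\varphi+[\,b+r-3\abs s-3\abs t\,].
\end{align*}
These four are nonnegative.
Instead of using $F_1$, we check (K1) and (K2) for $Tz$ directly.
We have $a'=3a-r-3s-4t\ge0$ and $(r',s',t')=(-s,-t,a)$, so that
\begin{align*}
3a'-r'-3s'-4t'&=5a-3r-8s-9t\ \ge\ 0,\\
5a'-3r'-8s'-9t'&=6\varphi+r\ \ge\ 0,\\
a'-r'-2s'-2t'&=\varphi\ \ge\ s^++t^-=(r')^-+(s')^++(t')^-.
\end{align*}
Thus $Tz\in K$ in this case too.
\end{proof}

Let $X=(K\cup-K)\setminus\{0\}$.
For $z=S^kw$ as in Lemma~\ref{lem:cone} and $n\ge1$, the vector $T^nz=Tz+(n-1)\mu(z)v$ lies in $K$ by convexity.
Moreover $T^{-n}S^k=-ET^nS^{6-k}E$ and $EK=K$.
Hence
\[
  T^nS^kX\subseteq X\qquad\text{for all }n\ne0\text{ and }1\le k\le5.
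\]

Modulo $\pm I$, the elements $T$ and $S$ have orders $\infty$ and $6$.
Every element of the abstract free product $\ZZ\ast\ZZ/6$ on these generators is conjugate to an element of a factor or to a word
\[
  W=S^{k_1}T^{n_1}\cdots S^{k_m}T^{n_m},\qquad m\ge1,\quad n_i\ne0,\quad 1\le k_i\le5.
\]
Since $T^{n_m}v=v\in X$, we have $Wv\in S^{k_1}X$.
So $\mu(Wv)\ne0$ by Lemma~\ref{lem:cone}, whereas $\mu(v)=0$.
Therefore $W\ne\pm I$, which proves the first assertion.
As $B^6=-I$, it also shows that $\Gamma\cong(\ZZ\times\ZZ/2)\ast_{\ZZ/2}\ZZ/12$.

In particular, $\Gamma$ surjects onto $\ZZ$.
Subgroups of finite index in $\Sp_\Omega(\ZZ)$ are lattices in $\Sp(6,\RR)$, so they have property (T) \cite[Theorems~1.5.3 and~1.7.1]{BHV08} and hence finite abelianization.
Thus the Zariski dense group $\Gamma$ has infinite index in $\Sp_\Omega(\ZZ)$.
\end{proof}

We end with a comment on the shape of $K$.
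The map in the case $k=5$ is $TS^5=A^{-1}$, and $\varphi$ is an $A$-invariant linear form.
Condition (K1) says that the coordinate $a$ is nonnegative on $w$, $A^{-1}w$, and $A^{-2}w$, and (K2) makes this persist under all further powers of $A^{-1}$.
Each of the other four maps sends $K$ into the simpler region \eqref{eq:strong}.

\begin{thebibliography}{RTTW26}

\bibitem[BDN25]{BDN25}
J.~Bajpai, D.~Dona, and M.~Nitsche, \emph{Thin monodromy in $\Sp(4)$ and $\Sp(6)$}, published 2025; arXiv:2112.12111.

\bibitem[BDN26]{BDN26}
J.~Bajpai, D.~Dona, and M.~Nitsche, \emph{Arithmetic monodromy in $\Sp(2n)$}, Groups Geom. Dyn. \textbf{20} (2026), 55--61.

\bibitem[BDSS21]{BDSS21}
J.~Bajpai, D.~Dona, S.~Singh, and S.~V. Singh, \emph{Symplectic hypergeometric groups of degree six}, J. Algebra \textbf{575} (2021), 256--273.

\bibitem[BH89]{BH89}
F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

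\bibitem[BHV08]{BHV08}
B.~Bekka, P.~de~la Harpe, and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BT14]{BT14}
C.~Brav and H.~Thomas, \emph{Thin monodromy in $\Sp(4)$}, Compos. Math. \textbf{150} (2014), 333--343.

\bibitem[FF24]{FF24}
S.~Filip and C.~Fougeron, \emph{A cyclotomic family of thin hypergeometric monodromy groups in $\Sp_4(\RR)$}, Geom. Dedicata \textbf{218} (2024); arXiv:2106.09181.

\bibitem[RTTW26]{RTTW26}
J.~M. Riestenberg, D.~Taha, S.~Trettel, and A.~Wienhard, \emph{Resolving thinness of degree-six symplectic hypergeometric monodromy groups}, arXiv:2605.25935, 2026.

\bibitem[Sar14]{Sar14}
P.~Sarnak, \emph{Notes on thin matrix groups}, in Thin groups and superstrong approximation, MSRI Publ. \textbf{61}, Cambridge University Press, 2014, 343--362.

\bibitem[SS24]{SS24}
S.~Singh and S.~V. Singh, \emph{Thinness of some hypergeometric groups in $\Sp(6)$}, Glasg. Math. J., 2024.

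\bibitem[SV14]{SV14}
S.~Singh and T.~N. Venkataramana, \emph{Arithmeticity of certain symplectic hypergeometric groups}, Duke Math. J. \textbf{163} (2014), 591--617.

\bibitem[Ven87]{Ven87}
T.~N. Venkataramana, \emph{Zariski dense subgroups of arithmetic groups}, J. Algebra \textbf{108} (1987), 325--339.

\end{thebibliography}

\end{document}
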